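\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\st}{\,:\,}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title{Non-existence of optimal Lipschitz extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheffield and Smart proposed tightness as the notion of an optimal Lipschitz extension of vector-valued data. They also discussed two stronger notions, and left existence open for all three. We construct a bounded, simply connected planar domain and Lipschitz data with values in $\R^2$, prescribed on a closed part of the boundary, which have no tight extension. For the two stronger notions we answer the question in its original form: existence fails for the Dirichlet problem on a ball with real analytic data, in all dimensions $n\geq2$ and already for scalar functions. Finally, we show that the existence theorem for finite graphs does not extend to locally finite weighted graphs. Whether tight extensions exist when data are prescribed on the whole boundary of a Euclidean domain is not decided here.
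\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Optimal Lipschitz extensions}
By Kirszbraun's theorem \cite{kirszbraun}, a Lipschitz map from a subset of $\R^n$ to $\R^m$ extends to $\R^n$ with the same Lipschitz constant. There are usually many such extensions, and one would like to single out a best one. For $m=1$ this is achieved by the absolutely minimizing extensions of Aronsson \cite{aronsson67}. Jensen \cite{jensen} proved that they are unique and that they solve
\[
\Delta_\infty u:=\langle D^2u\,Du,Du\rangle=0
\]
in the viscosity sense. Existence and uniqueness persist on length spaces \cite{pssw} and, for locally compact length spaces, for maps into trees \cite{naor}. For more general targets, approximate versions were constructed in \cite{hirn}.

For $m\geq2$ absolute minimality is too weak, since an absolutely minimizing map may admit a competitor with smaller local Lipschitz constants. Sheffield and Smart \cite{ss} therefore introduced \emph{tight} extensions. These are the extensions whose local Lipschitz constant cannot be lowered anywhere at the price of raising it only at lower levels. They proved existence and uniqueness on finite graphs, showed that uniqueness can fail on infinite graphs and length spaces, and characterized classes of smooth tight maps. They left open whether the definition supports a general existence theory. They also described two stronger notions, one of them suggested by Jensen, and asked about existence for these \cite[Sec.~1.4.2]{ss}. Backus and Ng \cite{backus} record the existence of tight maps as an open problem. We know of no earlier example, in any setting, of data without an optimal extension in one of these three senses.

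\subsection{Taut paths and extreme points}
Our approach has parallels in the work of Bungert, Korolev and Burger \cite{bkb}, who study the Lipschitz constant directly, without approximation by $p$-norms. Extending a result of Farmer \cite{farmer}, they show that a scalar function is an extreme point of the Lipschitz unit ball precisely when its points are tied to the boundary by almost taut paths. If such paths are missing, the function can be perturbed, and the perturbations are built from distance functions.

Taut paths also appear in our argument for vector-valued maps. In our domain, a distance function perturbation forces every tight map to be almost taut along an infinite sequence of paths. Each path starts at the prescribed data and ends at the midpoint of the next one. No single path can be bent without becoming longer. However, no path is tied to the data at both ends, and we show that all of them can be bent and shortened \emph{simultaneously}. This contradicts tightness.

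The last step uses the fact that displacing the midpoint of a taut segment costs length only to second order. The same amplification underlies the non-uniqueness example of \cite[Sec.~2.2]{ss}. The way costs are passed on along an infinite chain is familiar from Samuelson's overlapping generations model \cite{samuelson}. For the stronger notions we test with vector fields of the form $f\,Du$, which also appear in \cite{bkb}.

\subsection{Setting and outline}
Let $U\subset\R^n$ be open and bounded, let $Y\subset\partial U$ be closed, and let $g:Y\to\R^m$ be Lipschitz. An \emph{extension} of $g$ is a Lipschitz map $u:\overline U\to\R^m$ with $u=g$ on $Y$. We write $|Du|$ for the operator norm of the derivative and set
\[
Lu(x):=\inf_{r>0}\Lip(u,U\cap B_r(x))=\lim_{r\to0}\ \operatorname*{ess\,sup}_{B_r(x)}|Du|,\qquad x\in U.
\]
The function $Lu$ is upper semicontinuous. If $|Dv|\leq\psi$ almost everywhere and $\psi$ is upper semicontinuous, then $Lv\leq\psi$ everywhere.

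\begin{definition}[Optimal extensions]\label{def:tight}
Let $u$ and $v$ be extensions of $g$, and put $m_u(t):=|\{|Du|\geq t\}|$. We say that $v$ is
\begin{itemize}
\item \emph{tighter} than $u$ if $\sup\{Lu\st Lv<Lu\}>\sup\{Lv\st Lv>Lu\}$, where $\sup\emptyset=0$;
\item \emph{measure-tighter} than $u$ if there is $s>0$ with $m_v(s)<m_u(s)$ and $m_v(t)\leq m_u(t)$ for all $t\geq s$;
\item \emph{$L^p$-tighter} than $u$ if $\int_U|Dv|^p\d x<\int_U|Du|^p\d x$ for all sufficiently large $p$.
\end{itemize}
An extension is \emph{tight}, \emph{measure-tight} or \emph{$L^p$-tight} if no extension is tighter in the respective sense.
\end{definition}

For $Y=\partial U$ these are the three notions of \cite{ss}. The first one is also used there for a general subset $Y$ of a graph or a length space.

In Section~\ref{sec:tight} we construct data without a tight extension for $n=2$ and any $m\geq2$ (Theorem~\ref{thm:tight}). In this example $Y$ is a proper subset of $\partial U$. The proof needs this, and the existence of tight extensions for $Y=\partial U$ remains open. In Section~\ref{sec:measure} we take $Y=\partial U$ and disprove the existence of measure-tight and $L^p$-tight extensions (Corollary~\ref{cor:ball}). For a class of smooth data we determine exactly when they exist (Theorem~\ref{thm:measure}). Section~\ref{sec:graph} treats weighted graphs. Section~\ref{sec:measure} can be read independently of the others.

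\section{Tight extensions}\label{sec:tight}

\subsection{Two comparison tools}
Tightness will only be used through the following observation.

\begin{lemma}[Test for tightness]\label{lem:test}
Let $u$ be tight, let $\mu\geq0$, and let $v$ be an extension with $|Dv|\leq\max(Lu,\mu)$ almost everywhere. Then $Lv=Lu$ on $\{Lu>\mu\}$.
\end{lemma}
\begin{proof}
We have $Lv\leq\max(Lu,\mu)$ everywhere, and hence $\sup\{Lv\st Lv>Lu\}\leq\mu$. If $Lv(x)<Lu(x)$ at a point with $Lu(x)>\mu$, then $v$ is tighter than $u$.
\end{proof}

To apply the test we must glue a competitor to an unknown map $u$ without increasing $Lu$ at high levels. A cut-off function does not achieve this, because its gradient produces an error term. In the plane we can use a distance function adapted to $u$ instead.

\begin{lemma}[Cutting off with a distance function]\label{lem:cut}
Let $R=[0,\ell]\times[-w,w]$ with coordinates $(s,t)$. Let $u:R\to\R^m$ be $\Lambda$-Lipschitz, where $\Lambda\geq1$ and $\ell>4\Lambda w$. Then there is a $\Lambda$-Lipschitz map $\tilde u:R\to\R^m$ such that
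\[
\tilde u=u\ \text{ on }\{s=0\},\qquad \tilde u=u(0,w)\ \text{ on }\{s\geq4\Lambda w\},\qquad L\tilde u\leq\max(Lu,\tfrac12)\ \text{ in }\inn R.
\]
\end{lemma}
\begin{proof}
Let $d$ be the length metric on $R$ induced by the metric $\max(|u(x)-u(y)|,\frac12|x-y|)$. Then $u$ is $1$-Lipschitz with respect to $d$, and
\begin{equation}\label{eq:d}
\tfrac12|x-y|\leq d(x,y)\leq\max(\Lip(u,C),\tfrac12)\,|x-y|
\end{equation}
whenever $x,y$ lie in a convex set $C\subset R$. In particular $(R,d)$ is a compact length space, so any two points are joined by a shortest path \cite[Sec.~2.5]{bbi}.

Put $A=(0,-w)$, $B=(0,w)$ and $l=d(A,B)\leq2\Lambda w$. Let $\gamma:[0,l]\to R$ be a shortest path from $A$ to $B$, parametrized by $d$-length. By \eqref{eq:d} it stays in $\{s\leq2\Lambda w\}$. The truncated distance function
\[
h(x):=\min(d(A,x),l)
\]
satisfies $h(\gamma(\tau))=\tau$, and $h=l$ on $\{s\geq4\Lambda w\}$. Thus $u\circ\gamma\circ h$ is $1$-Lipschitz with respect to $d$, agrees with $u$ on $\gamma$, and equals $u(B)$ on $\{s\geq4\Lambda w\}$.

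Let $D$ be the component of $R\setminus\gamma$ which contains $\{s>2\Lambda w\}$. Every path from the left side of $R$ to its right side meets $\gamma$, because $\gamma$ joins the bottom to the top. Therefore $D$ does not meet $\{s=0\}$. Define $\tilde u=u\circ\gamma\circ h$ on $D$ and $\tilde u=u$ on $R\setminus D$. A shortest path from a point of $D$ to a point outside $D$ meets $\gamma$, so $\tilde u$ is $1$-Lipschitz with respect to $d$. The Lipschitz bounds follow from \eqref{eq:d}, applied to $R$ and to small balls.
\end{proof}

\subsection{The domain and the data}
Fix $m\geq2$ and regard $\R^2$ as a subspace of $\R^m$. Let $e_k=(1,0)$ for even $k$ and $e_k=(0,1)$ for odd $k$, and set
\[
a_k=2^{-k^2},\qquad w_k=a_k^2,\qquad \lambda_k=1-2^{-k},\qquad z_k=\sum_{j>k}(a_je_j+w_je_{j+1}).
\]
We shall use that
\begin{equation}\label{eq:scales}
\frac{a_{k+1}}{a_k}=2^{-2k-1},\qquad a_{k+1}^2=4a_ka_{k+2},\qquad \frac{w_{k-1}}{a_k}=2^{-k^2+4k-2}.
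\end{equation}
For $k\geq10$ consider the thin rectangles
\[
R_k=\{z_k+se_k+te_{k+1}\st 0\leq s\leq2a_k,\ |t|\leq w_k\}.
\]
Denote the short sides $\{s=0\}$ and $\{s=2a_k\}$ of $R_k$ by $S_k$ and $Y_k$. In the coordinates of $R_k$, the point $z_{k-1}$ is $(a_k,w_k)$. Hence $R_{k-1}$ is attached at a right angle to the middle of a long side of $R_k$, and
\[
R_{k-1}\cap R_k=S_{k-1}=\{|s-a_k|\leq w_{k-1},\ t=w_k\}.
\]
For $x\in R_k$ we have $x\cdot e_k\geq s$ and $x\cdot e_{k+1}\geq a_{k+1}/2$. Consequently
\begin{equation}\label{eq:position}
\tfrac13(s+a_{k+1})\leq|x|\leq3a_k,
\end{equation}
and $|y|\leq|x|/2$ for all $y\in R_j$ with $j\geq k+2$. So only consecutive rectangles meet.

Let $U$ be the interior of $\{0\}\cup\bigcup_{k\geq10}R_k$. It is a bounded, simply connected domain, and its boundary is locally polygonal away from the origin. We prescribe data on $Y:=\{0\}\cup\bigcup_{k\geq10}Y_k$ by
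\begin{equation}\label{eq:data}
g(0)=0,\qquad g=P_k:=2\lambda_ka_ke_k\quad\text{on }Y_k.
\end{equation}
The map $g$ is Lipschitz, since $Y_k$ has distance at least $a_k$ from $\{0\}\cup\bigcup_{j>k}Y_j$.

Any two points $x,y\in\overline U$ are joined in $\overline U$ by a path of length at most $C|x-y|$. For consecutive rectangles, pass through the orthogonal projection onto their common side. For rectangles that are not consecutive, pass through the origin and use \eqref{eq:position}. It follows that maps on the $R_k$ define an extension of $g$ as soon as they are uniformly Lipschitz, agree on the segments $S_k$, and equal $P_k$ on $Y_k$.

\begin{thm}[Non-existence of tight extensions]\label{thm:tight}
The data \eqref{eq:data} have no tight extension to $\overline U$.
\end{thm}

The proof occupies the next two subsections. Throughout, $u$ is a tight extension with Lipschitz constant at most $\Lambda$, where $\Lambda\geq1$. The symbols $O$ and $o$ refer to $k\to\infty$, with constants that may depend on $u$. We write
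\[
q_k:=u(z_k),\qquad M_k:=\tfrac12(q_k+P_k).
\]
Since $u(0)=0$, we have $q_k=O(a_{k+1})$.

\subsection{Tight maps are almost taut}
The slopes $\lambda_k$ increase with $k$. A tight map therefore gives $R_k$ priority over $R_{k-1}$, and has to be almost straight along $R_k$.

\begin{prop}[Position of the junctions]\label{prop:straight}
It holds that $\sup_{S_{k-1}}|u-M_k|=o(a_{k+2})$.
\end{prop}
\begin{proof}
\emph{Step 1: Ramps.} Given $c\in\R^m$ and $0\leq s_0<a_j-w_{j-1}$, we call the following map on $R_j\cap\{s\geq s_0\}$ the ramp starting from $c$:
\[
c+\varphi(s)(P_j-c).
\]
Here $\varphi$ is continuous and piecewise affine with $\varphi(s_0)=0$ and $\varphi(2a_j)=1$. It is constant on $[a_j-w_{j-1},a_j+w_{j-1}]$ and has one and the same slope elsewhere. The ramp has Lipschitz constant
\[
\frac{|P_j-c|}{2a_j-s_0-2w_{j-1}}.
\]
On $S_{j-1}$ it takes a constant value in the segment $[c,P_j]$. If $s_0=0$ and $|c|\leq2a_{j+1}$, this value has norm at most $2a_j$. In that case \eqref{eq:scales} bounds the Lipschitz constant by
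\begin{equation}\label{eq:lower}
\frac{\lambda_j+2^{-2j-1}}{1-2^{-j^2+4j-2}}\leq\lambda_j+4^{-j}\leq\lambda_k-2^{-k-1},\qquad 10\leq j<k.
\end{equation}

\emph{Step 2: A competitor.} Let $k$ be large and put $s_0=4\Lambda w_k$. We set $v=u$ on $R_j$ for $j>k$. On $R_k\cap\{s\leq s_0\}$ we let $v$ be the map $\tilde u$ from Lemma~\ref{lem:cut}. It agrees with $u$ on $S_k$, and on $\{s=s_0\}$ it equals a constant $c$ with $|c-q_k|\leq\Lambda w_k$. On the rest of $R_k$ we use the ramp starting from $c$. Its Lipschitz constant $\mu_k$ satisfies
\begin{equation}\label{eq:mu}
2\mu_ka_k=|P_k-q_k|+O(w_{k-1}),\qquad \mu_k=\lambda_k+O(4^{-k}).
\end{equation}
Its value on $S_{k-1}$ has norm at most $2a_k$. On $R_{k-1},\dots,R_{10}$ we successively use ramps with $s_0=0$, each starting from the value just obtained. By \eqref{eq:lower} and \eqref{eq:mu}, their Lipschitz constants are less than $\mu_k$ when $k$ is large.

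The result is an extension $v$ with $|Dv|\leq\max(Lu,\mu_k)$ almost everywhere. Moreover, $Lv\leq\mu_k$ on the convex set $G=\inn R_k\cap\{s>4\Lambda w_k\}$. Lemma~\ref{lem:test} gives $Lu\leq\mu_k$ on $G$. Hence $u$ is $\mu_k$-Lipschitz on $\overline G$.

\emph{Step 3: Conclusion.} The point $z_{k-1}$ has coordinates $(a_k,w_k)$ in $R_k$. Step~2 and \eqref{eq:mu} therefore yield
\[
\max\big(|q_{k-1}-q_k|,\,|q_{k-1}-P_k|\big)\leq\mu_ka_k+O(w_k)=\tfrac12|P_k-q_k|+O(w_{k-1}).
\]
By the parallelogram law,
\[
|q_{k-1}-M_k|^2=\tfrac12|q_{k-1}-q_k|^2+\tfrac12|q_{k-1}-P_k|^2-\tfrac14|P_k-q_k|^2=O(a_kw_{k-1}).
\]
Now $a_kw_{k-1}=2^{-3k^2+4k-2}=o(a_{k+2}^2)$. Finally, $|u-q_{k-1}|\leq\Lambda w_{k-1}=o(a_{k+2})$ on $S_{k-1}$.
\end{proof}

\subsection{Bending all paths at once}
We move the midpoint of each segment $[q_k,P_k]$ sideways, towards $P_{k-1}$. The resulting loss is quadratic. It is outweighed by the linear gain that comes from moving $q_k$ towards $P_k$.

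\begin{lemma}[Simultaneous displacement]\label{lem:shift}
Let $q_k\in\R^m$ be any sequence with $q_k=O(a_{k+1})$, and put $M_k=\frac12(q_k+P_k)$. Then there are vectors $\xi_k$ such that, for all large $k$, each of the distances
\begin{equation}\label{eq:three}
|(M_k+\xi_{k-1})-(q_k+\xi_k)|,\qquad |P_k-(M_k+\xi_{k-1})|,\qquad |M_k-(q_k+\xi_k)|
\end{equation}
is at most $\frac12|P_k-q_k|-\frac1{40}a_{k+2}$.
\end{lemma}
\begin{proof}
Put $D_k=\frac12(P_k-q_k)=a_k(e_k+o(1))$. Choose unit vectors $n_k\perp D_k$ with $n_k=e_{k-1}+o(1)$, and define
\[
\xi_{k-1}:=\frac18\sum_{j\geq k}2^{k-j}a_{j+1}n_j.
\]
Then
\[
\xi_{k-1}=\tfrac18a_{k+1}n_k+\tfrac12\xi_k,\qquad \xi_k=\tfrac18a_{k+2}(e_k+o(1)).
\]
The first two vectors in \eqref{eq:three} are $D_k-\frac12\xi_k\pm\frac18a_{k+1}n_k$. Since $n_k\perp D_k$, their squared lengths are
\begin{align*}
|D_k|^2-D_k\cdot\xi_k+\big|\tfrac12\xi_k\mp\tfrac18a_{k+1}n_k\big|^2
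&=|D_k|^2-\big(\tfrac18+o(1)\big)a_ka_{k+2}+\big(\tfrac1{64}+o(1)\big)a_{k+1}^2\\
&=|D_k|^2-\big(\tfrac1{16}+o(1)\big)a_ka_{k+2},
\end{align*}
where we used \eqref{eq:scales}. So both have length $|D_k|-(\frac1{32}+o(1))a_{k+2}$. The third vector is $D_k-\xi_k$, and its length is $|D_k|-(\frac18+o(1))a_{k+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $r_k=a_{k+2}/200$. Denote by $B_k^1,B_k^2,B_k^3$ the open balls of radius $r_k$ about $q_k$, $M_k$ and $P_k$. By Proposition~\ref{prop:straight} and $w_k=o(a_{k+2})$, there is $K>10$ with the following properties. For $k\geq K$ the three balls are disjoint, the conclusion of Lemma~\ref{lem:shift} holds, and
\begin{equation}\label{eq:necks}
u(S_k)\subset B_k^1,\qquad u(S_{k-1})\subset B_k^2.
\end{equation}
For $k>K$ and for $k=K$, respectively, define
\[
\Phi_k(y)=\begin{cases}y+\xi_k,&y\in B_k^1,\\ y+\xi_{k-1},&y\in B_k^2,\\ P_k,&y\in B_k^3,\end{cases}
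\qquad\qquad
\Phi_K(y)=\begin{cases}y+\xi_K,&y\in B_K^1,\\ y,&y\in B_K^2\cup B_K^3.\end{cases}
\]
These maps are $1$-Lipschitz. This is clear on each ball, and for $\Phi_K$ on $B_K^2\cup B_K^3$. For every other pair of balls, the distance between the centres decreases by at least $a_{k+2}/40$. This follows from Lemma~\ref{lem:shift}, combined with the triangle inequality for the pair $B_k^1,B_k^3$. Passing from the centres to arbitrary points costs at most $4r_k<a_{k+2}/40$.

By Kirszbraun's theorem, each $\Phi_k$ extends to a $1$-Lipschitz map of $\R^m$. Set
\[
v=\Phi_k\circ u\ \text{ on }R_k\text{ for }k\geq K,\qquad v=u\ \text{ on }R_k\text{ for }k<K.
\]
By \eqref{eq:necks}, both definitions on $S_k$ give $u+\xi_k$ for $k\geq K$, and both definitions on $S_{K-1}$ give $u$. Also $v=P_k$ on $Y_k$. Thus $v$ is an extension of $g$ with $|Dv|\leq Lu$ almost everywhere. Lemma~\ref{lem:test} with $\mu=0$ shows that $Lv=Lu$ on $\{Lu>0\}$.

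Now take $k=K+1$ and consider the open set $O=\inn R_k\cap u^{-1}(B_k^3)$. The map $v$ is constant on $O$, so $Lu=0$ on $O$. Follow the centre line of $R_k$ from $Y_k$ until $u$ first leaves $B_k^3$, which happens because $q_k\notin B_k^3$. The interior of this segment lies in $O$, and along it $|u-P_k|$ changes from $0$ to $r_k$. This contradicts $Lu=0$ on $O$.
\end{proof}

\begin{rem}[The role of the free boundary]
The map $v$ moves the long sides of the rectangles by much more than their width. The argument therefore does not apply when data are prescribed on all of $\partial U$.
\end{rem}

\section{Measure-tight extensions}\label{sec:measure}
In this section $U\subset\R^n$ is any bounded open set, $Y=\partial U$, and $m\geq1$.

\subsection{Reduction to the infinity Laplacian}
We first compare the two stronger notions.

\begin{lemma}\label{lem:Lp}
Every $L^p$-tight extension is measure-tight.
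\end{lemma}
\begin{proof}
Let $v$ be measure-tighter than $u$, with $s$ as in Definition~\ref{def:tight}. The functions $m_u$ and $m_v$ are left-continuous. Hence $m_u-m_v\geq c>0$ on some interval $[s',s]$ with $0<s'<s$. For large $p$ we obtain
\[
\int_U\big(|Du|^p-|Dv|^p\big)\d x=\int_0^\infty pt^{p-1}(m_u-m_v)\d t\geq c\,(s^p-s'^p)-|U|\,s'^p>0.
\]
So $v$ is $L^p$-tighter than $u$.
\end{proof}

We use Jensen's theorem in the following form \cite{jensen,tour}. Suppose that a real-valued Lipschitz function $u$ minimizes $\|Du\|_{L^\infty(V)}$ for its own boundary values on every open $V\Subset U$. Then $u$ is a viscosity solution of $\Delta_\infty u=0$. Moreover, two viscosity solutions in $C(\overline U)$ with the same boundary values coincide.

\begin{prop}[The only candidate]\label{prop:candidate}
Let $h\in C^2(U)$ be Lipschitz on $\overline U$ with $\Delta_\infty h=0$, and let $b\in\R^m$ be a unit vector. If $u$ is a measure-tight extension of $hb|_{\partial U}$, then $u=hb$.
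\end{prop}
\begin{proof}
Let $B\subset\R^m$ be a closed ball containing the boundary values, and let $\Pi$ be the nearest point projection onto $B$. Then $v=\Pi\circ u$ is an extension with $|Dv|\leq|Du|$ almost everywhere. The inequality is strict almost everywhere on the set where $u\notin B$ and $Du\neq0$.

Suppose that $u$ leaves $B$. Then this set has positive measure, because $u$ is not constant on any component of $\{u\notin B\}$. Hence $\{|Dv|<s\leq|Du|\}$ has positive measure for some rational $s>0$, and $v$ is measure-tighter than $u$. So $u$ takes values in every such ball. The intersection of these balls is the convex hull of the boundary values, and therefore $u=fb$ with a scalar function $f$.

Suppose next that $f'$ agrees with $f$ outside an open set $V\Subset U$, and that
\[
\|Df'\|_{L^\infty(V)}<s<\|Df\|_{L^\infty(V)}
\]
for some $s$. Then $f'b$ is measure-tighter than $u$, which is impossible. Jensen's theorem now gives $f=h$.
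\end{proof}

\subsection{Variation of the distribution function}
If $\Delta_\infty h=0$, then $|Dh|$ is constant along the gradient lines of $h$. Thus, wherever $Dh\neq0$,
\begin{equation}\label{eq:calibration}
\div\big(F(|Dh|)\,Dh\big)=F(|Dh|)\,\Delta h
\end{equation}
for every smooth function $F$. This identity shows that the ordinary Laplacian decides whether the superlevel sets of $|Dh|$ can be made smaller.

\begin{thm}[Criterion for existence]\label{thm:measure}
Let $h\in C^\infty(U)$ be Lipschitz on $\overline U$ with $\Delta_\infty h=0$, and assume that $D(|Dh|^2)\neq0$ on a dense subset of $U$. Let $b\in\R^m$ be a unit vector and put $g=hb|_{\partial U}$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $g$ has an $L^p$-tight extension;
\item[(b)] $g$ has a measure-tight extension;
\item[(c)] $\Delta h=0$ in $U$.
\end{enumerate}
\end{thm}
\begin{proof}
If (c) holds, then $\div(|Dh|^{p-2}Dh)=0$ for all $p\geq4$. By convexity, every extension $v$ satisfies
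\[
\int_U|Dv|^p\d x\geq\int_U|D(b\cdot v)|^p\d x\geq\int_U|Dh|^p\d x.
\]
So $hb$ is $L^p$-tight, and (a) follows. Lemma~\ref{lem:Lp} shows that (a) implies (b).

Assume that (c) fails. By Proposition~\ref{prop:candidate}, it suffices to find a scalar function $v$ with the boundary values of $h$ which is measure-tighter than $h$.

\emph{Step 1: The perturbation.} Put $\sigma=|Dh|$. Choose a point $x_0$ at which $\Delta h\neq0$ and $D(\sigma^2)\neq0$. Then $s_0:=\sigma(x_0)>0$. On a small neighbourhood $W\Subset U$ of $x_0$ we use smooth coordinates $(s,y)$ in a box, with $s=\sigma$ and $\d x=J(s,y)\d s\d y$. Choose $\eta\in C_c^\infty(W)$ with $\eta\,\Delta h\geq0$ and $\eta(x_0)\,\Delta h(x_0)>0$. Define
\[
v=h+\varepsilon\eta r^3,\qquad r=(s_0-\sigma)_+.
\]
Since $Dh\cdot D\sigma=0$, we have
\[
|Dv|^2=\sigma^2+2\varepsilon r^3\,Dh\cdot D\eta+\varepsilon^2r^4\,|r\,D\eta-3\eta\,D\sigma|^2\quad\text{in }W.
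\]
Fix $\varepsilon>0$ so small that $\big||Dv|-\sigma\big|\leq r/2$. Then
\begin{equation}\label{eq:expansion}
|Dv|=\sigma+\varepsilon\beta r^3+O(r^4),\qquad \beta:=\frac{Dh\cdot D\eta}{\sigma}.
\end{equation}
Where $\sigma\geq s_0$ we have $|Dv|=\sigma$, and elsewhere $|Dv|<s_0$. Hence $m_v(t)=m_h(t)$ for all $t\geq s_0$.

\emph{Step 2: Levels just below $s_0$.} Let $t=s_0-\tau$ with $\tau>0$ small. Consider a point which belongs to exactly one of the sets $\{|Dv|\geq t\}$ and $\{\sigma\geq t\}$. It lies in the support of $\eta$ and satisfies $0<r\leq2\tau$. Wherever $0<r\leq2\tau$, the expansion \eqref{eq:expansion} gives $|Dv|=s+O(\tau^3)$, so such a point has $r=\tau+O(\tau^3)$. In this range,
\[
|Dv|=s+\varepsilon\beta(s_0,y)\tau^3+O(\tau^4)
\]
uniformly in $y$. Therefore, on each line $y=\mathrm{const}$, the set $\{|Dv|\geq t\}$ lies between the two sets
\[
\{s\geq t-\varepsilon\beta(s_0,y)\tau^3\pm C\tau^4\}.
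\]
Integrating in $y$ yields
\begin{equation}\label{eq:variation}
m_v(t)-m_h(t)=\varepsilon\tau^3\int(\beta J)(s_0,y)\d y+O(\tau^4).
\end{equation}

\emph{Step 3: The sign.} Testing \eqref{eq:calibration} with $\eta$ gives
\[
\int_W F(\sigma)\,Dh\cdot D\eta\d x=-\int_W F(\sigma)\,\eta\,\Delta h\d x
\]
for all smooth $F$. Let $F$ concentrate at $s_0$ to obtain
\[
s_0\int(\beta J)(s_0,y)\d y=-\int(\eta\,\Delta h\,J)(s_0,y)\d y<0.
\]
By \eqref{eq:variation}, $m_v(t)<m_h(t)$ for all $t<s_0$ close to $s_0$. Together with Step~1, this shows that $v$ is measure-tighter than $h$.
\end{proof}

\begin{cor}[Non-existence on a ball]\label{cor:ball}
For all $n\geq2$ and $m\geq1$ there are real analytic data on the boundary of a ball in $\R^n$, with values in $\R^m$, which have neither a measure-tight nor an $L^p$-tight extension.
\end{cor}
\begin{proof}
Take Aronsson's function $h(x)=x_1^{4/3}-x_2^{4/3}$ \cite{aronsson84} on a ball compactly contained in $\{0<x_2<x_1\}$. There $h$ is real analytic and $\Delta_\infty h=0$. The function $|Dh|^2=\frac{16}9(x_1^{2/3}+x_2^{2/3})$ has no critical points, and $\Delta h=\frac49(x_1^{-2/3}-x_2^{-2/3})<0$. The claim follows from Theorem~\ref{thm:measure}.
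\end{proof}

\section{Extension to weighted graphs}\label{sec:graph}
Let a locally finite graph with edge lengths $\ell(x,y)>0$ be given, together with a set $Y$ of vertices. Following \cite[Sec.~2.2]{ss}, for a vertex function $u$ we put
\[
Su(x):=\max_{y\sim x}\frac{|u(y)-u(x)|}{\ell(x,y)},\qquad x\notin Y.
\]
Tightness is defined as in Definition~\ref{def:tight}, with $S$ in place of $L$. On finite graphs a tight extension always exists \cite{ss}. The skeleton of our domain shows that finiteness cannot be dropped.

\begin{thm}[Non-existence on a tree]
Consider the tree with vertices $c_k,p_k$ for $k\geq10$, and with edges $c_kp_k$ and $c_kc_{k+1}$, both of length $a_k$. Let $Y=\{p_k\st k\geq10\}$ and $g(p_k)=P_k\in\R^2$. Then $g$ is bounded and Lipschitz, and it has no tight extension.
\end{thm}
\begin{proof}
The extension which vanishes at all $c_k$ has slopes at most $2$. So $g$ is Lipschitz, and a tight extension $u$ satisfies $Su\leq2$. Hence $q_k:=u(c_{k+1})=O(a_{k+1})$. Put
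\[
M_k=\tfrac12(q_k+P_k),\qquad \mu_k=\frac{|P_k-q_k|}{2a_k}=\lambda_k+O(4^{-k}).
\]

Fix a large $k$. Let $v(c_j)=u(c_j)$ for $j>k$, and define successively
\[
v(c_j)=\tfrac12\big(v(c_{j+1})+P_j\big),\qquad j=k,k-1,\dots,10.
\]
Then $|v(c_j)|\leq2a_j$ for $j\leq k$. The two edges of length $a_k$ have slope $\mu_k$. For $j<k$, the two edges of length $a_j$ have slope at most $\lambda_j+4^{-j}$, which is less than $\mu_k$ by \eqref{eq:lower}. Thus $Sv\leq\max(Su,\mu_k)$ and $Sv(c_k)=\mu_k$. As in Lemma~\ref{lem:test}, tightness gives $Su(c_k)\leq\mu_k$. This forces $u(c_k)=M_k$.

Choose $K$ so that this identity and the conclusion of Lemma~\ref{lem:shift} hold for all $k\geq K$. Add $\xi_k$ to $u(c_{k+1})$ for every $k\geq K$, and leave the other values unchanged. By the first two bounds in \eqref{eq:three}, both edges of length $a_k$ get a strictly smaller slope for every $k>K$. By the third bound, so does the edge $c_Kc_{K+1}$. No other edge is affected. The new extension $v$ therefore satisfies $Sv\leq Su$ everywhere and $Sv(c_{K+2})<Su(c_{K+2})$. Hence it is tighter than $u$, a contradiction.
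\end{proof}

\end{document}
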